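\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\sect}[1]{\bigskip\begin{center}{\large\bf #1}\end{center}}
\newcommand{\Pe}{P_{\rm e}}

\begin{document}

\begin{center}
{\large\bf ON THE ZERO-RATE RELIABILITY FUNCTION OF\\
ASYMMETRIC CHANNELS WITH FEEDBACK}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
A fixed or subexponential number of messages is sent over a discrete
memoryless channel with noiseless feedback. For the binary symmetric
channel, the best error exponent of block codes was found by Berlekamp in
1964. We find it for every channel with two outputs, in particular for the
general asymmetric binary channel, and for every number of messages. The
formula follows from upper and lower bounds that hold for all channels and
coincide under a concavity condition. If the transmitter is not told the
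decoding time, the lower bound is the exact exponent for every channel. The
transmitter switches between a code for many messages and a code that
separates the leading message from the rest.
\end{quotation}

\sect{\S\,1. Introduction and main results}

Let $W(y|x)$ be a discrete memoryless channel with finite input and output
alphabets $\mathcal X$ and $\mathcal Y$. One of $M$ equiprobable messages
is sent. The feedback is noiseless and has no delay, so the input at time
$t$ is a function of the message and of the outputs
$y^{t-1}=(y_1,\ldots,y_{t-1})$. We assume that any two inputs have a
common output of positive probability. Otherwise error-free transmission is
possible, and all exponents studied below are infinite.

Let $\Pe(M,n)$ be the least average error probability of such codes of
length $n$. Put
$$
F_M=\limsup_{n\to\infty}\frac1n\ln\frac1{\Pe(M,n)},\qquad
F_\infty=\lim_{R\downarrow0}\;\limsup_{n\to\infty}\frac1n
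\ln\frac1{\Pe(\lceil e^{Rn}\rceil,n)} .
$$
Thus $F_\infty$ is the value of the reliability function with feedback at
zero rate. Since $\Pe(M,n)$ does not decrease in $M$, we have
$F_\infty\le F_M$.

We also consider transmission \emph{without a deadline}. Here a single
infinite encoding rule is used, and decoding after $n$ steps has error
probability $\Pe(n)$. Let $F^\circ_M$ be the supremum of
$\liminf_n n^{-1}\ln(1/\Pe(n))$ over all such rules, and let
$F^\circ_\infty=\inf_M F^\circ_M$.

Without feedback, the zero-rate exponent of every channel was found by
Shannon, Gallager and Berlekamp \cite{SGB}. With feedback much less is
known. Berlekamp \cite{Ber} showed that feedback does not change the
exponent for two messages. He also proved that for the binary symmetric
channel BSC$(p)$, with $q=1-p$,
\begin{equation}\label{ber}
F_\infty=F_3=-\ln\bigl(p^{1/3}q^{2/3}+p^{2/3}q^{1/3}\bigr).
\end{equation}
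Lower bounds at positive rates were obtained by Zigangirov \cite{Zig} and
Burnashev \cite{Bur} for the BSC, and by D'yachkov \cite{Dya} for
binary-input and $k$-ary symmetric channels. Nakibo\u glu and Zheng
\cite{NZ} review these results and describe the error exponent of block
codes with feedback as a long-standing open problem. Finding $F_M$ is also
a case of controlled hypothesis testing with a fixed sample size, for which
\cite{NAV} gives the exact exponent when $M=2$ and bounds when $M\ge3$. We
know of no earlier formula for $F_\infty$ even for the general asymmetric
channel with two inputs and two outputs.

{\it Remark} 1. Our method resembles the one that Burnashev and
Yamamoto \cite{BY} used for the Gaussian channel with noisy feedback. At one
switching moment their transmitter tests whether the leading messages stand
apart from the others. If they do not, it keeps a code designed for all
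messages. If they do, it gives the two leaders opposite codewords. We make
such a test at every step, separate one leader from all the rest, and
optimize the threshold. A single switching moment is used in our converse.

To state the results, define for inputs $x,x'$ and $0\le s\le1$
\begin{equation}\label{defD}
\mu_{x,x'}(s)=-\ln\sum_y W(y|x)^sW(y|x')^{1-s},\qquad
D(s)=\max_{x,x'}\mu_{x,x'}(s),
\end{equation}
where the sum runs over the common outputs of $x$ and $x'$. Each
$\mu_{x,x'}$ is continuous, concave and nonnegative, and $D(s)=D(1-s)$. Let
$D^*(s)=\max_{0\le u\le s}D(u)$, and let $\bar D$ be the least concave
majorant of $D$ on $[0,1]$.

For a probability vector $w=(w_1,\ldots,w_M)$ and
$\mathbf x\in\mathcal X^M$ put
\begin{equation}\label{defE}
e(w,\mathbf x)=-\ln\sum_y\;\prod_{i:\,w_i>0}W(y|x_i)^{w_i},\qquad
E(w)=\max_{\mathbf x}e(w,\mathbf x).
\end{equation}
For $0<s\le1/2$ put
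\begin{equation}\label{defG}
G_M(s)=\inf\{E(w):\ w_i\le s,\ i=1,\ldots,M\},\qquad
G_\infty(s)=\inf_MG_M(s),
\end{equation}
with $G_M(s)=\infty$ if $sM<1$.

Merging two entries of $w$ into one cannot increase $E(w)$, since it only
forces them to use the same input. We may merge until at most one positive
entry is $\le s/2$. Hence
\begin{equation}\label{finite}
G_\infty(s)=G_M(s)\qquad\text{for all }M\ge\lceil2/s\rceil,
\end{equation}
so $G_\infty(s)$ is given by a finite-dimensional problem. Finally, let
\begin{equation}\label{defGamma}
\Gamma_M=\sup_{0<s\le1/2}\min\{D(s),G_M(s)\},\qquad 2\le M\le\infty .
\end{equation}

After relabeling, a nontrivial channel with two inputs and two outputs has
crossover probabilities $p_0=W(1|0)$ and $p_1=W(0|1)$ with $p_0\le p_1$ and
$p_0+p_1<1$. For this channel $\mu=\mu_{0,1}$ is
\begin{equation}\label{mubin}
\mu(s)=-\ln\left[(1-p_0)^sp_1^{1-s}+p_0^s(1-p_1)^{1-s}\right],
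\qquad 0<s<1 .
\end{equation}

\medskip
{T h e o r e m \,1}. a) {\it For every channel and $2\le M\le\infty$,}
\begin{equation}\label{th1a}
F^\circ_M=\Gamma_M .
\end{equation}

b) {\it For every channel and $2\le M\le\infty$,
\begin{equation}\label{th1b}
\Gamma_M\le F_M\le\inf_{0<s\le1/2}\max\{\bar D(s),G_M(s)\}.
\end{equation}
If $D^*$ is concave on $[0,1/2]$, then $F_M=\Gamma_M$. This holds, in
particular, if one ordered pair $(x,x')$ attains the maximum in
{\rm(\ref{defD})} for all $s\le1/2$.}

c) {\it For the binary channel {\rm(\ref{mubin})},
\begin{equation}\label{th1c}
F_\infty=\sup_{k\ge3}\;\min\left\{\mu\Bigl(\frac1k\Bigr),\,
\mu\Bigl(\frac2{k+1}\Bigr)\right\},
\end{equation}
and for finite $M$
\begin{equation}\label{th1d}
F_M=\max\left\{\max_{0\le s\le1/M}\mu(s),\ \max_{2\le k<M}
\min\left\{\mu\Bigl(\frac1k\Bigr),\,\mu\Bigl(\frac2{k+1}\Bigr)\right\}
\right\}.
\end{equation}
The same formulas hold for every channel with two inputs such that
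$\mu(s)\ge\mu(1-s)$ for $s\le1/2$. A channel with two outputs and any number
of inputs has the same exponents as the channel formed by the two inputs
with the least and the greatest value of $W(1|x)$.}

\medskip
{C o r o l l a r y}. {\it For every channel,
$\frac23F_2\le F_\infty\le F_2$. The constant $2/3$ cannot be increased.}

\medskip
For the BSC the best choice in (\ref{th1c}) is $k=3$, which gives
(\ref{ber}). For asymmetric channels three messages no longer determine
$F_\infty$.

{E x a m p l e}. Let $p_0=0.001$ and $p_1=0.2$. The values of $\mu$ at
$1/5,\,1/4,\,1/3,\,2/5,\,1/2$ are approximately
$0.722,\,0.800,\,0.848,\,0.831,\,0.744$. Therefore $F_3=\mu(1/3)\approx0.848$
and $F_\infty=F_4=\mu(1/4)\approx0.800$. Without feedback the zero-rate
exponent is $\mu(1/2)/2\approx0.372$.

{\it Remark} 2. The lower bounds below hold with $\liminf$ in place of
$\limsup$. Whenever the bounds in (\ref{th1b}) coincide for $M=\infty$,
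their common value is therefore the exponent of $\Pe(M_n,n)$ for every
sequence $M_n\to\infty$ with $\ln M_n=o(n)$.

{\it Remark} 3. The block-code problem is not solved here for all channels.
If $D^*$ is not concave, the two sides of (\ref{th1b}) may differ, and then
we do not determine $F_M$. Part a) has no such restriction.

The transmission method is described in \S\,2 and its error probability is
estimated in \S\,3. In \S\,4 we prove the converse bounds and obtain the
general Theorem 2. Theorem 1 and the Corollary are derived from it in \S\,5.

\sect{\S\,2. Transmission/decoding method}

Fix a threshold $s\in(0,1/2]$ and numbers $\lambda>0$ and
$\varepsilon\in(0,1)$. To avoid zero probabilities, the method works with
$$
V(y|x)=\max\{W(y|x),\varepsilon\}.
$$
The rows of $V$ need not sum to one. Let $e^V,E^V,D^V,G^V_M$ be the
functions (\ref{defD})--(\ref{defG}) computed with $V$ in place of $W$. If
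all entries of $W$ are positive, we may take $V=W$.

Both parties keep a score $l_i$ for each message $i$. Initially all scores
are zero. If message $i$ is assigned the input $x_i$ and the output is $y$,
then $\ln V(y|x_i)$ is added to $l_i$. Let $l_{(1)}\ge l_{(2)}$ be the two
largest scores. The \emph{leader} is the message with the largest score,
ties being resolved by any fixed rule. Put
$$
\pi_i=\frac{e^{l_i/\lambda}}{\sum_je^{l_j/\lambda}},\qquad i=1,\ldots,M .
$$
Posterior probabilities raised to a power are a standard tool in feedback
coding \cite{Zig,Dya,NAV}.

{\bf Transmission}. Before each step, inputs are assigned to all messages
as follows. The transmitter then sends the input assigned to the true
message.

C a s e \,1. If $\max_i\pi_i\le s$, the assignment $\mathbf x$ maximizes
$e^V(\pi,\mathbf x)$.

C a s e \,2. If $\max_i\pi_i>s$, the leader is assigned $x$ and every other
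message is assigned $x'$, where $(x,x')$ is a fixed pair attaining
$D^V(s)$.

{\bf Decoding}. At the decoding time the receiver names the leader.

The method does not depend on the decoding time once $\lambda$ is fixed.

\sect{\S\,3. Error probability of the method}

Since $W\le V$, the probability of $y^n$ given message $i$ is at most
$e^{l_i}$. Every message other than the leader has score at most $l_{(2)}$.
Hence
\begin{equation}\label{Pe1}
\Pe(n)\le\frac1M\sum_{y^n}\ \sum_{i\ne{\rm leader}}e^{l_i}
\le\sum_{y^n}e^{l_{(2)}} .
\end{equation}

We bound $l_{(2)}$ by the function
\begin{equation}\label{Psi}
\Psi(l)=\min_{1\le i\le M}\ \min_{\Delta\ge0}\left\{s\Delta+\lambda\ln
\Bigl(e^{(l_i-\Delta)/\lambda}+\sum_{j\ne i}e^{l_j/\lambda}\Bigr)\right\}.
\end{equation}
For any $i$ and $\Delta$, the expression in braces is at least
$\max_{j\ne i}l_j$. Taking $\Delta=0$ gives an upper bound at $l=0$. Thus
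\begin{equation}\label{Psi1}
\Psi(l)\ge l_{(2)},\qquad \Psi(0)\le\lambda\ln M .
\end{equation}

For each $\Delta$, the expression in braces is smallest when $i$ is the
leader. Fix this $i$. Let $w(\Delta)$ be the probability vector proportional
to the $M$ terms under the logarithm in (\ref{Psi}). The expression is
convex in $\Delta$, with derivative $s-w_i(\Delta)$. Moreover,
$w_i(\Delta)$ decreases from $\pi_i$ to $0$ as $\Delta$ grows. Let $w$ be the
value of $w(\Delta)$ at the minimizing $\Delta$, and let $\mathbf x$ be the
assignment made by the method.

In case 1 the minimum is at $\Delta=0$. Then $w=\pi$, all entries of $w$ are
at most $s$, and $e^V(w,\mathbf x)=E^V(w)\ge G^V_M(s)$.

In case 2 the minimum is at the point where $w_i=s$. The input $x$ then has
total weight $s$ and the input $x'$ has total weight $1-s$. So
$e^V(w,\mathbf x)=D^V(s)$, however the weight $1-s$ is divided among the
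other messages.

In both cases
\begin{equation}\label{defA}
e^V(w,\mathbf x)\ge A^V:=\min\{D^V(s),G^V_M(s)\}.
\end{equation}

Let the next output be $y$, and put $z_j=\ln V(y|x_j)$. The numbers $z_j$ lie
in an interval of length
$$
c=\max_{y,x,x'}\ln\frac{V(y|x)}{V(y|x')} .
$$
Hoeffding's lemma \cite{Hoe} states that
$\ln\mathbf Ee^{\theta Z}\le\theta\mathbf EZ+\theta^2c^2/8$ for a random
variable $Z$ with values in an interval of length $c$. We keep the same $i$
and $\Delta$ in (\ref{Psi}) for the new scores and obtain
$$
\Psi(l+z)\le\Psi(l)+\lambda\ln\sum_jw_je^{z_j/\lambda}
\le\Psi(l)+\sum_jw_jz_j+\frac{c^2}{8\lambda}.
$$
Exponentiating and summing over $y$ gives, by (\ref{defA}),
$$
\sum_ye^{\Psi(l+z)}\le
\exp\left\{\Psi(l)-A^V+\frac{c^2}{8\lambda}\right\}.
$$
Apply this inequality $n$ times and use (\ref{Pe1}) and (\ref{Psi1}). For
all $n$ and $M$,
\begin{equation}\label{Pe2}
\Pe(n)\le\exp\left\{-nA^V+\lambda\ln M+\frac{nc^2}{8\lambda}\right\}.
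\end{equation}

It remains to remove $\varepsilon$. As $\varepsilon\downarrow0$, we have
$D^V(s)\uparrow D(s)$, and the continuous functions $E^V(w)$ increase to
$E(w)$. Let $M$ be finite and suppose that $G^V_M(s)\le A$ for all
$\varepsilon$. Then the sets
$$
\{w:\ \max_iw_i\le s,\ E^V(w)\le A\}
$$
are nonempty, compact and nested. They have a common point, so
$G_M(s)\le A$. Hence $G^V_M(s)\uparrow G_M(s)$. The merging argument for
(\ref{finite}) also applies to $V$, so the same holds for $M=\infty$.

For finite $M$, let $n\to\infty$, then $\lambda\to\infty$, then
$\varepsilon\to0$ in (\ref{Pe2}). For $M=\lceil e^{Rn}\rceil$, use
$G^V_M\ge G^V_\infty$ and let $R\to0$ before $\lambda\to\infty$. This proves
the following result.

\medskip
{P r o p o s i t i o n \,1}. {\it For $2\le M\le\infty$ and $0<s\le1/2$,
both $F_M$ and $F^\circ_M$ are at least $\min\{D(s),G_M(s)\}$.}

\sect{\S\,4. Converse bounds with one switching moment. Theorem 2}

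Let $M$ be finite, and fix any encoder and decoder. We construct an
auxiliary probability distribution $Q$ on output sequences. In phase I it
keeps several messages in competition. At a switching moment it turns to the
two leading ones. A switch from three messages to two goes back to
Berlekamp's treatment of the BSC \cite{Ber}. Phase II is a version of the
known two-message bound with feedback \cite{Ber,Hay,NZ}, which we prove in
the form needed here.

In this section $L_i$ is the probability of the outputs so far given message
$i$, and $l_i=\ln L_i$. Let $b\ge1$ be such that $\ln W(y|x)\ge-b$ whenever
$W(y|x)>0$. Of any two messages, at least one is not named by the receiver.
So for any pair $i\ne j$, which may depend on $y^t$,
\begin{equation}\label{Pe3}
\Pe(t)\ge\frac1M\sum_{y^t}\min\{L_i,L_j\}.
\end{equation}

Fix $s\le1/2$ and a probability vector $w$ with all $w_i\le s$ and
$E(w)\le A<\infty$. From now on we consider only messages with $w_i>0$.
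There are at least two of them.

{\bf Phase I}. If the encoder assigns the inputs $\mathbf x$ at the current
step, the next output has the distribution
$$
Q(y\,|\,{\rm past})=e^{e(w,\mathbf x)}\prod_iW(y|x_i)^{w_i}.
$$
Along every sequence with $Q>0$, each $l_i$ changes by an amount in $[-b,0]$
per step. So the gap $\Delta_t=l_{(1)}-l_{(2)}$ changes by at most $b$ per
step. The quantity $\sum_iw_il_i-\ln Q(y^t)$ changes by exactly
$-e(w,\mathbf x)\ge-A$. Since the leader has weight at most $s$, we also have
$\sum_iw_il_i\le l_{(2)}+s\Delta_t$. Therefore, throughout phase I,
\begin{equation}\label{phase1}
l_{(2)}+s\Delta_t-\ln Q(y^t)\ge-tA .
\end{equation}

{\bf Phase II}. At the switching moment, give the labels $1$ and $2$ to the
first and second messages, and keep these labels afterwards. At each later
step we choose a number $u\in[0,1]$ and put
$$
Q(y\,|\,{\rm past})=e^{\mu_{x_1,x_2}(u)}\,W(y|x_1)^uW(y|x_2)^{1-u}
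$$
on the common outputs of $x_1$ and $x_2$. The increments $z_1,z_2$ of
$l_1,l_2$ then lie in $[-b,0]$ and satisfy
\begin{equation}\label{phase2}
z_2+u(z_1-z_2)-\ln Q(y\,|\,{\rm past})=-\mu_{x_1,x_2}(u)\ge-D(u).
\end{equation}

To choose $u$, define for $0<r\le1$ and $N>0$
$$
\psi_r(\delta)=\min_{0\le u\le r}\left\{u\delta+\frac{Nu^2}2\right\},
$$
and let $u_r(\delta)$ be the minimizer. We use two properties:
\begin{gather}
r\min\{\delta,0\}\le\psi_r(\delta)\le r\min\{\delta,0\}+N/2,\label{psi1}\\
\psi_r(\delta+h)\ge\psi_r(\delta)+u_r(\delta)h-\frac{h^2}{2N}.\label{psi2}
\end{gather}
The first is immediate. For the second, write $u=u_r(\delta)$. Strong
convexity gives $v\delta+Nv^2/2\ge\psi_r(\delta)+N(v-u)^2/2$ for all
$v\in[0,r]$. Add $vh$ to both sides, and use
$(v-u)h+N(v-u)^2/2\ge-h^2/(2N)$.

\medskip
{P r o p o s i t i o n \,2}. {\it If also $\bar D(s)\le A$, then there is a
constant $B$ such that for all $n$}
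\begin{equation}\label{conv1}
\Pe(M,n)\ge\frac1M\exp\left\{-nA-B(1+\sqrt n)\right\}.
\end{equation}

{P r o o f}. The function $\bar D$ is concave and symmetric about $1/2$, and
$0<s\le1/2$. So it has a supporting line at $s$ with a slope $\kappa\ge0$.
Thus
\begin{equation}\label{line}
D(u)\le A+\kappa(u-s),\qquad 0\le u\le1 .
\end{equation}
Put $B=b+\kappa$ and $N=B\sqrt n$.

The switching moment $\tau$ is the first $t\ge0$ at which
$\Delta_t\ge\kappa(n-t)$. Clearly $\tau\le n$, and
$$
0\le\Delta_\tau-\kappa(n-\tau)\le B .
$$
For $\tau\le t\le n$ define
$$
\delta_t=l_1-l_2-\kappa(n-t),\qquad
U_t=l_2+\psi_1(\delta_t)-\ln Q(y^t),
$$
and use $u=u_1(\delta_t)$ at the next step. Since $\delta_\tau\ge0$,
relations (\ref{phase1}) and (\ref{psi1}) give
$$
U_\tau\ge-\tau A-s\Delta_\tau\ge-\tau A-s\kappa(n-\tau)-B .
$$
The increment of $\delta_t$ is $h=z_1-z_2+\kappa$, and $|h|\le B$. By
(\ref{psi2}), (\ref{phase2}) and (\ref{line}),
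$$
U_{t+1}-U_t\ge-D(u)+u\kappa-\frac{B^2}{2N}\ge-A+s\kappa-\frac{B^2}{2N}.
$$
Sum over the $n-\tau$ steps of phase II. The terms containing $s\kappa$
cancel, so
$$
U_n\ge-nA-B-\frac{nB^2}{2N}.
$$
On the other hand $\delta_n=l_1-l_2$, and (\ref{psi1}) gives
$U_n\le\min\{l_1,l_2\}+N/2-\ln Q(y^n)$. Hence for every $y^n$ with
$Q(y^n)>0$,
$$
\min\{L_1,L_2\}\ge Q(y^n)\exp\{-nA-B(1+\sqrt n)\}.
$$
Summing over $y^n$ and using (\ref{Pe3}) proves (\ref{conv1}).
$\quad\triangle$

\medskip
Without a deadline, phase II need not end at a prescribed time. This allows
us to replace $\bar D$ by $D^*$.

\medskip
{P r o p o s i t i o n \,3}. {\it If also $D^*(s)\le A$, then for every
$\eta>0$ there are an integer $K$ and a number $C>0$ such that every
infinite encoding rule satisfies}
\begin{equation}\label{conv2}
\sum_{t=n}^{Kn}e^{t(A+\eta)}\Pe(t)\ge C,\qquad n=1,2,\ldots
\end{equation}

{P r o o f}. Choose $N$ and $K$ so that $b^2/(2N)+b/K\le\eta$. Switch at the
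fixed moment $n$, and note that $\Delta_n\le bn$. For $t\ge n$ define
$$
\delta_t=l_1-l_2-\Delta_n,\qquad
U_t=l_2+s\Delta_n+\psi_s(\delta_t)-\ln Q(y^t),
$$
and use $u=u_s(\delta_t)\in[0,s]$ at the next step. We have $U_n\ge-nA$ by
(\ref{phase1}). Since $D(u)\le D^*(s)\le A$, relations (\ref{psi2}) and
(\ref{phase2}) give $U_{t+1}-U_t\ge-A-b^2/(2N)$. So
\begin{equation}\label{Ulow}
U_t\ge-t\left(A+\frac{b^2}{2N}\right),\qquad t\ge n .
\end{equation}
By (\ref{psi1}),
\begin{equation}\label{Uup}
U_t\le l_2+s\min\{l_1-l_2,\Delta_n\}+N/2-\ln Q(y^t).
\end{equation}

Stop at the first time $T\ge n$ at which $l_1\le l_2$, or at $T=Kn$ if this
has not happened by then. If $l_1\le l_2$ at time $T$, then $l_2\le l_1+b$,
and the minimum in (\ref{Uup}) is at most $0$. Otherwise $l_2<l_1$, and that
minimum is at most $bn=bT/K$. In both cases
$$
U_T\le\min\{l_1,l_2\}+b+\frac{bT}K+\frac N2-\ln Q(y^T).
$$
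Together with (\ref{Ulow}) this gives
$$
e^{T(A+\eta)}\min\{L_1,L_2\}\ge e^{-b-N/2}\,Q(y^T).
$$
The probabilities $Q(y^T)$ of the stopped sequences sum to one. Group these
sequences by length and apply (\ref{Pe3}). We obtain (\ref{conv2}) with
$C=e^{-b-N/2}/M$. $\quad\triangle$

\medskip
By (\ref{conv2}), the series $\sum_te^{t(A+\eta)}\Pe(t)$ diverges for every
$\eta>0$. Hence $F^\circ_M\le A$. The bounds (\ref{conv1}) and (\ref{conv2})
are linear in the error probabilities, so they also hold for randomized
encoders.

A suitable vector $w$ exists for every $A>G_M(s)$. For $M=\infty$ we apply
the converse bounds with $\lceil2/s\rceil$ messages and use (\ref{finite}).
Propositions 1--3 thus give the general result.

\medskip
{T h e o r e m \,2}. {\it For every channel, $2\le M\le\infty$ and
$0<s\le1/2$,}
\begin{align}
\min\{D(s),G_M(s)\}&\le F_M\le\max\{\bar D(s),G_M(s)\},\label{th2a}\\
\min\{D(s),G_M(s)\}&\le F^\circ_M\le\max\{D^*(s),G_M(s)\}.\label{th2b}
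\end{align}

\sect{\S\,5. Proof of Theorem 1}

a) By (\ref{th2b}), $F^\circ_M\ge\Gamma_M$. For the reverse inequality it is
enough to show that for every $A>\Gamma_M$ there is $s\in(0,1/2]$ with
\begin{equation}\label{cross}
D^*(s)\le A,\qquad G_M(s)\le A .
\end{equation}

First we check that $\Gamma_M\ge D(0)$. Let $(x,x')$ attain $D(0)$, and let
all entries of $w$ be at most $s$. Assign $x$ to one positive entry and $x'$
to the others. This shows that both $G_M(s)$ and $D(s)$ are at least
$\min_{0\le u\le s}\mu_{x,x'}(u)$, which tends to $D(0)$ as $s\to0$.

If $D<A$ on all of $[0,1/2]$, then $s=1/2$ satisfies (\ref{cross}), because
$G_M(1/2)\le D(1/2)$. Otherwise let $s$ be the least point with $D(s)\ge A$.
Since $D(0)<A$ and $D$ is continuous, $s>0$ and $D^*(s)=D(s)=A$. From
$\min\{D(s),G_M(s)\}\le\Gamma_M<A$ we get $G_M(s)<A$. This proves
(\ref{cross}) and (\ref{th1a}).

\medskip
b) The bounds (\ref{th1b}) are (\ref{th2a}), optimized over $s$. Suppose that
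$D^*$ is concave on $[0,1/2]$. It is also nondecreasing, so its symmetric
extension to $[0,1]$ is a concave majorant of $D$. Hence $\bar D\le D^*$ on
$[0,1/2]$, and (\ref{th2a}) and (\ref{cross}) give $F_M\le\Gamma_M$.

If $D=\mu_{x,x'}$ on $[0,1/2]$, then $D^*$ equals this concave function up
to its maximum point and is constant afterwards. So $D^*$ is concave.

\medskip
c) We use the following bound, which holds for any channel.

\medskip
{P r o p o s i t i o n \,4}. {\it For any inputs $x,x'$, any integer
$k\ge2$ and any $M$,}
$$
\Gamma_M\ge\min\left\{\mu_{x,x'}\Bigl(\frac1k\Bigr),\,
\mu_{x,x'}\Bigl(\frac2{k+1}\Bigr)\right\}.
$$

{P r o o f}. Let all entries of $w$ be at most $1/k$. We claim that some
subset of the entries has its sum in $[1/k,\,2/(k+1)]$. This is clear if an
entry equals $1/k$. Otherwise, merge the two smallest positive entries
repeatedly. While all entries are below $1/k$, at least $k+1$ of them are
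positive, so the two smallest have sum at most $2/(k+1)$. The first merged
entry to reach $1/k$ therefore lies in the interval.

Assign $x$ to this subset and $x'$ to its complement. By concavity of
$\mu_{x,x'}$, the value $E(w)$ is at least the stated minimum. Hence so is
$G_M(1/k)$. The same is true of $D(1/k)$. $\quad\triangle$

\medskip
Now let the channel have two inputs, and suppose that
\begin{equation}\label{orient}
\mu(s)\ge\mu(1-s),\qquad 0\le s\le1/2 .
\end{equation}
Then $D=\mu$ on $[0,1/2]$. By part b), $F_M=\Gamma_M=F^\circ_M$.

Let $M$ be finite, and denote the right-hand side of (\ref{th1d}) by
$\Lambda_M$. For $s<1/M$ we have $G_M(s)=\infty$, so $\Gamma_M\ge\mu(s)$.
Together with continuity of $\mu$ and Proposition 4, this gives
$\Gamma_M\ge\Lambda_M$.

Conversely, let $A>\Lambda_M$ and $I=\{s\in[0,1]:\mu(s)\ge A\}$. If $I$ is
empty, then $\Gamma_M<A$. Otherwise $I=[s_1,s_2]$ by concavity. Here
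$s_1\le1/2$ by (\ref{orient}), and $s_1>1/M$ by the definition of
$\Lambda_M$. The integer $k=\lfloor1/s_1\rfloor$ therefore satisfies
$2\le k<M$ and
$$
\frac1{k+1}<s_1\le\frac1k\le\frac2{k+1}.
$$
Since $A>\Lambda_M$, the points $1/k$ and $2/(k+1)$ do not both lie in $I$.
Hence $s_2<2/(k+1)$, and $I$ contains no multiple of $1/(k+1)$.

Let $w$ be uniform on $k+1$ messages. Every assignment gives the input $0$ a
total weight of the form $j/(k+1)$, so $E(w)<A$. Thus at $s=1/(k+1)$ both
$G_M(s)$ and $D^*(s)$ are less than $A$. By (\ref{th2b}), $\Gamma_M<A$. This
proves (\ref{th1d}).

Next, $F_\infty=F^\circ_\infty=\inf_MF^\circ_M=\lim_M\Lambda_M$. As
$M\to\infty$, the first term in (\ref{th1d}) tends to $\mu(0)$, which is also
the limit of the terms in (\ref{th1c}) as $k\to\infty$. By (\ref{orient}),
the term with $k=2$ does not exceed the term with $k=3$. This proves
(\ref{th1c}).

We now verify (\ref{orient}) for the channel (\ref{mubin}). If $p_0=0$, then
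$\mu(s)=(1-s)\ln(1/p_1)$, and (\ref{orient}) is clear. If $p_0>0$, put
$$
f=e^{-\mu},\qquad \alpha=\ln\frac{1-p_1}{p_0},\qquad
\beta=\ln\frac{1-p_0}{p_1}.
$$
Since $p_0\le p_1<1-p_0$, we have $p_0(1-p_0)\le p_1(1-p_1)$, and so
$\alpha\ge\beta>0$. For $0<t\le1/2$,
\begin{equation}\label{sinh}
f(\tfrac12-t)-f(\tfrac12+t)=2\sinh(\beta t)\left[\sqrt{p_0(1-p_1)}\;
\frac{\sinh\alpha t}{\sinh\beta t}-\sqrt{(1-p_0)p_1}\right].
\end{equation}
The ratio $\sinh\alpha t/\sinh\beta t$ is nondecreasing in $t$, because
$v\coth v$ increases for $v>0$. The bracket vanishes at $t=1/2$, since
$f(0)=f(1)=1$. So (\ref{sinh}) is nonpositive, which is (\ref{orient}).

Finally, in a channel with two outputs every row is a mixture of the two
extreme rows. Any code can therefore be imitated by a randomized code that
uses only the two extreme inputs. Our converse bounds hold for randomized
encoders, so the other inputs do not change the exponents. This completes
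the proof of Theorem 1. $\quad\triangle$

\medskip
{P r o o f \ o f \ t h e \ C o r o l l a r y}. Theorem 2 with $M=2$ gives the
known value $F_2=\max_sD(s)$. Let it be attained by $\mu=\mu_{x,x'}$ at
$s_0\in[0,1/2]$. If $s_0=0$, Proposition 4 with $k\to\infty$ gives
$F_\infty\ge F_2$.

Otherwise choose $k\ge3$ with $1/k\le s_0\le1/(k-1)$. Then
$s_0\le2/(k+1)$. Since $\mu$ is concave and nonnegative,
$$
\mu\Bigl(\frac1k\Bigr)\ge\frac{F_2}{ks_0}\ge\frac{k-1}k\,F_2,\qquad
\mu\Bigl(\frac2{k+1}\Bigr)\ge\frac{1-2/(k+1)}{1-s_0}\,F_2\ge\frac k{k+1}\,F_2 .
$$
Both values are at least $\frac23F_2$, so $F_\infty\ge\frac23F_2$ by
Proposition 4 and (\ref{th1b}). For BSC$(p)$ the ratio
$F_\infty/F_2=\mu(1/3)/\mu(1/2)$ tends to $2/3$ as $p\to0$.
$\quad\triangle$

\end{document}
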